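# On convergent integrable discretizations of the modified Korteweg–de Vries equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $m$ we construct a local one-field integrable discretization of the modified Korteweg–de Vries equation which is of order $2m$ in time and consists of $6m$ elementary Bäcklund maps. It converges to the exact solution for every real $L^2$ initial datum, on the line and on the circle, for both signs of the nonlinearity. No relation between the time step $\tau$ and the mesh size $\epsilon$ is required. For smooth data the error is $O(\tau^{2m}+\epsilon^2)$, and the part due to the time discretization grows at most linearly for all times. We also prove $L^2$ convergence of the schemes of Taha–Ablowitz and of Suris, under a restriction $\tau\le{\rm const}\cdot\epsilon^3$.

## 1. Introduction

Integrable difference schemes were introduced in order to compute solutions of soliton equations, but much more is known about their algebra than about their convergence. We consider the modified Korteweg–de Vries equation (mKdV)
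$$u_t=u_{xxx}-6\sigma u^2u_x,\qquad \sigma=\pm1. \tag{1.1}$$
Its space discretization by Ablowitz and Ladik [1], in which $q_k\approx\epsilon u(k\epsilon)$, is
$$\dot q=\frac{K(q)}{2\epsilon^3},\qquad K=K_2-2K_1, \tag{1.2}$$
where
$$K_1(q)_k=(1-\sigma q_k^2)(q_{k+1}-q_{k-1}),$$
$$K_2(q)_k=(1-\sigma q_k^2)\big[(1-\sigma q_{k+1}^2)(q_{k+2}+q_k)-(1-\sigma q_{k-1}^2)(q_k+q_{k-2})\big].$$

Taha and Ablowitz [2] discretized the time in (1.2) by non-local integrable maps. Suris [3], continuing [4], found local ones of orders one and two, and observed that composition methods can raise the order. These orders refer to the lattice step $h=\tau/(2\epsilon^3)$, and convergence to (1.1) is not addressed there. Local discretizations were developed further by Tsuchida [5]. Their relation to the flows of the hierarchy was studied by Vekslerchik [6] and Zullo [7].

On the analytic side, Killip, Ouyang, Vişan and Wu [8] obtained mKdV as a limit of the continuous time Ablowitz–Ladik lattice for data in $H^1(\mathbb R)$. Amorim and Figueira [9] treated data in $L^2(\mathbb R)$ by a viscous semi-discrete scheme, a subsequence of which converges locally to a weak solution. The error analysis of the mKdV integrator in [10] needs more regularity than $L^2$. Convergence for $L^2$ data is known for time discretizations of KdV [11], and for schemes based on the explicit formulas for the Benjamin–Ono and Calogero–Moser equations [12]. We know of no fully discrete scheme for mKdV, integrable or not, that was shown to converge for all $L^2$ data.

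The present paper gives such schemes. They are local, integrable, of any even order in time, and free of a Courant condition. More generally, we show that convergence of a map of the Ablowitz–Ladik hierarchy follows from a condition on its linear part alone.

The meaning of a solution is provided by the following theorem of Forlano [13, Theorem 1.1], most cases of which are due to [14, 15]: *on the line and on the circle, the solution map of (1.1) extends uniquely from real Schwartz data to a jointly continuous map $\mathbb R\times L^2\to L^2$.* On the circle the problem is ill-posed in $H^s$ for $s<0$ [16], so there our class of data is the largest possible in the Sobolev scale.

Our proof adapts the method of commuting flows of Killip and Vişan [17]. The variable $G$ below is a lattice analog of the one used in [13], and Lemma 4 follows an idea of [18].

## 2. Ablowitz–Ladik hierarchy

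We treat simultaneously $x\in\mathbb R$, $k\in\mathbb Z$, and $x\in\mathbb R/\mathbb Z$, $k\in\mathbb Z/N\mathbb Z$ with $N\epsilon=1$. The unweighted norms of $\ell^2,\ell^1,\ell^\infty$ are $\|\cdot\|,\|\cdot\|_1,\|\cdot\|_\infty$. The letter $z$ denotes both the shift $(zq)_k=q_{k+1}$ and a complex variable. We set
$$\nabla=1-z^{-1},\qquad \Lambda_z=z-2+z^{-1},\qquad \Omega(z)=(z-z^{-1})\Lambda_z,$$
so that $\Omega$ is the linear part of $K$. We also use the commutative group law
$$x\oplus y=\frac{x+y}{1+\sigma xy},\qquad x\ominus y=x\oplus(-y).$$
Small constants $c$ and large constants $C$ never depend on $\epsilon$, $\tau$, or the number $d$ introduced next.

Let $\epsilon\le d\le1/2$ and $A_d=\{1-d<|z|<(1-d)^{-1}\}$. Consider complex sequences in the ball
$$\|q\|^2\le cd. \tag{2.1}$$
For $a\notin A_d$ we solve the Riccati equation
$$q_k=w_k\ominus aw_{k-1},\qquad\text{that is,}\qquad (1-az^{-1})w=q\,(1-\sigma aw\,z^{-1}w). \tag{2.2}$$
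If $|a|\le1-d$, the kernel of $(1-az^{-1})^{-1}$ is $a^j$, $j\geq0$, or $a^j/(1-a^N)$, $0\le j<N$. This operator has norm at most $1/d$ on $\ell^2$, and at most $C/\sqrt d$ from $\ell^2$ to $\ell^\infty$ and from $\ell^1$ to $\ell^2$. Hence (2.2) is solved by contraction in the ball $\|w\|_\infty\le1/4$. If $|a|>1$, the substitution $v_k=-aw_{k-1}$ gives the mirror image of (2.2) with the parameter $1/a$.

We obtain a unique small solution $w(a)$, holomorphic in $(a,q)$, and
$$\|w(a)\|_\infty\le C\|q\|/\sqrt d,\qquad \|w(a)\|\le C\|q\|/d. \tag{2.3}$$
Define
$$(T_aq)_k=w_{k-1}(a)\ominus aw_k(a),\qquad \alpha(a)=\sigma\sum_k\log\big(1+\sigma aq_kw_{k-1}(a)\big). \tag{2.4}$$
The linear part of $T_a$ is
$$\rho_a(z)=\frac{1-az}{z-a}.$$
The map $T_0$ is the shift $z^{-1}$, and $T_{1/a}$ is the mirror image of $T_a$.

These Bäcklund maps are known. Up to a shift, $T_a$ is the one-field reduction of ${\cal T}_1(-a)\circ{\cal T}_{-1}(a)$ from [3, 4]; see also [5]. The next lemma is the classical permutability theorem, which we prove because its formulas are needed later. It is enough to check all identities of this section for generic parameters and $q$ near zero, since they then extend by analyticity.

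**Lemma 1.** *The maps $T_a$ commute, preserve every $\alpha(b)$, and satisfy $T_{1/a}=T_a^{-1}$. They have a zero-curvature representation with the Ablowitz–Ladik Lax matrix.*

**Proof.** Put
$$U(x)=\begin{pmatrix}1&x\\ \sigma x&1\end{pmatrix},\qquad D_b=\begin{pmatrix}b&0\\0&1\end{pmatrix},\qquad L_k=U(q_k)D_b .$$
For $b=\lambda^2$, the matrix $\lambda^{-1}D_\lambda L_kD_\lambda^{-1}$ is the Lax matrix of [1, 3]. With $\rho=\rho_a(b)$, multiplication shows that
$$U(x)U(y)=(1+\sigma xy)U(x\oplus y),\qquad D_\rho U(-ax)D_bU(x)=U(x)D_bU(-ax)D_\rho .$$
Let a tilde refer to $\tilde q=T_aq$. These two identities give
$$\tilde L_kV_{k-1}=V_kL_k,\qquad V_k=U(-aw_k(a))\,D_\rho\,U(w_k(a))^{-1}. \tag{2.5}$$

The matrix $L_k$ sends $(w_{k-1}(b),1)^T$ to $(1+\sigma bq_kw_{k-1}(b))\,(w_k(b),1)^T$. By uniqueness in (2.2), $V_k$ sends $(w_k(b),1)^T$ to $c_k(\tilde w_k(b),1)^T$, where $c_k$ is close to 1, and is periodic or tends to 1. The summands of $\alpha(b)$ change by $\sigma\log(c_k/c_{k-1})$, so $\alpha(b)$ is preserved. Moreover,
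$$\tilde w(b)=\zeta\ominus aw(a),\qquad \zeta=\frac{1-ab}{b-a}\,\big(w(b)\ominus w(a)\big). \tag{2.6}$$
It follows that $b\tilde w_k(b)=\tilde w_{k+1}(b)\ominus\tilde q_{k+1}=\zeta_{k+1}\ominus w_k(a)$, and hence
$$(T_bT_aq)_k=q_k\oplus\zeta_{k-1}\ominus\zeta_{k+1}. \tag{2.7}$$
The sequence $\zeta$ is symmetric in $a,b$ and vanishes if $ab=1$. ∎

Consequently the vector fields
$$X_a(q)=\partial_s\big|_{s=0}\,T_{a\exp s}T_a^{-1}q$$
commute and preserve all $\alpha(b)$. With $x=w(a)$, $y=w(1/a)$, put
$$G(a)=\frac{x\ominus y}{a-a^{-1}},\qquad e(a)=\frac{x+y}{1-\sigma xy},\qquad \gamma(a)=\frac{1+\sigma xy}{1-\sigma xy}.$$

**Lemma 2.** *We have*
$$X_a=(1-\sigma q^2)(z-z^{-1})G(a)=e(a)-q\gamma(a), \tag{2.8}$$
$$(\Lambda_z-\Lambda_a)G(a)=Q_a(q):=q\,\frac{\gamma(a)-\sigma qe(a)}{1-\sigma q^2}. \tag{2.9}$$
*Along the flow $\dot q=X_a$,*
$$\dot G(b)=\frac{\gamma(a)X_b-\gamma(b)X_a}{\Lambda_b-\Lambda_a}. \tag{2.10}$$

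**Proof.** The first equality in (2.8) is the derivative of (2.7). The substitution $(x,y)\mapsto(x\ominus p,y\ominus p)$ fixes $G$ and acts on $(e,\gamma)$ by the unimodular transformation
$$e^p=\frac{(1+\sigma p^2)e-2p\gamma}{1-\sigma p^2},\qquad \gamma^p=\frac{(1+\sigma p^2)\gamma-2\sigma pe}{1-\sigma p^2}.$$
Equation (2.2) gives
$$G_{k+1}=(1+\tfrac12\Lambda_a)G_k+\tfrac12e_k,\qquad G_{k-1}=(1+\tfrac12\Lambda_a)G_k-\tfrac12e_k^{\,q_k}.$$
Subtracting and adding yields (2.8) and (2.9).

For (2.10), let $q'=T_a^{-1}q$, $a_s=a\exp s$, $\omega=w(a_s;q')$, $\rho=\rho_{a_s}(b)$, and
$$Z_\pm=\rho^{\pm1}\big(w(b^{\pm1};q')\ominus\omega\big).$$
By (2.6), $(b-b^{-1})\,G(b;T_{a_s}q')=Z_+\ominus Z_-$.

Now set $s=0$. The case $b=1/a$ of (2.6) shows that $y=-a\omega$, so that $Z_\pm=w(b^{\pm1};q)\ominus y$. The limit $b\to a$ of (2.6) shows that $\dot\omega/(1-\sigma\omega^2)=-G(a)$. Further,
$$\frac{\dot\rho}{\rho}=\chi_a(b):=\frac{b-b^{-1}}{\Lambda_b-\Lambda_a},\qquad \rho-\rho^{-1}=-(a-a^{-1})\chi_a(b).$$
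Therefore $\dot Z_\pm=\pm\chi_a(b)Z_\pm+G(a)(\rho^{\pm1}-\sigma\rho^{\mp1}Z_\pm^2)$, and
$$(Z_+\ominus Z_-)^{\cdot}=\frac{\dot Z_+(1-\sigma Z_-^2)-\dot Z_-(1-\sigma Z_+^2)}{(1-\sigma Z_+Z_-)^2}=\chi_a(b)\big[e^y(b)-(x\ominus y)\gamma^y(b)\big].$$
Here $x\ominus y=e^y(a)$ and $1=\gamma^y(a)$. By unimodularity the bracket equals $e(b)\gamma(a)-e(a)\gamma(b)$, which is $\gamma(a)X_b-\gamma(b)X_a$ by (2.8). ∎

## 3. General remarks about the time discretization

Call $f$ a *symbol of width $d$* if it is holomorphic near the closure of $A_d$ and $f(1/z)=-f(z)$. Call it *real* if $f(\bar z)=\overline{f(z)}$. Since $X_{1/a}=X_a$, we may define
$$Y_f=\frac1{2\pi i}\oint_{|a|=1-d}f(a)X_a\frac{da}a=-\frac1{4\pi i}\oint_{\partial A_d}f(a)X_a\frac{da}a. \tag{3.1}$$
Expansion of (2.2) at $a=0$ gives
$$G(a)=-aq-a^2(1-\sigma q^2)(z+z^{-1})q+O(a^3),$$
so $X_a=-aK_1-a^2K_2+O(a^3)$. By residues,
$$Y_\Omega=K,\qquad Y_{\chi_a}=X_a\quad(|a|<1-d). \tag{3.2}$$

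Let $\Phi_f$ be the time-one map of $Y_f$. The fields commute, so $\Phi_f\Phi_g=\Phi_{f+g}$. They preserve
$$H=-\alpha(\infty)=-\sigma\sum_k\log(1-\sigma q_k^2).$$
For small real $q$, this quantity lies between $\frac12\|q\|^2$ and $2\|q\|^2$. Thus, after decreasing $c$, the sequence $\Phi_fq$ exists for all real symbols $f$ of width $d$ and all real $q$ in (2.1). It is real, and
$$\|\Phi_fq\|\le2\|q\|. \tag{3.3}$$
We call the set of these sequences the *orbit* of $q$. The flow of (1.2) is $\Phi_{t\Omega/(2\epsilon^3)}$.

The map $\Phi_f$ is given by local equations whenever $\exp f$ is rational. This principle is present in [4–7]. We need it with a domain which is uniform in $d$.

**Lemma 3.** *Let $f$ be a real symbol with $\exp f=\prod_{j=1}^p\rho_{a_j}/\rho_{b_j}$. Suppose that all $a_j,b_j$ lie in the set $\{|a|<1-d,\ |1-a|\le\beta d\}$. Then for real $q$ with $\|q\|^2\le c(p,\beta)\,d$,*
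$$\Phi_fq=\prod_{j=1}^pT_{a_j}T_{b_j}^{-1}\,q,$$
*with the factors taken in any order.*

**Proof.** From
$$(T_aq)_k+q_k=\frac{(1-a)(w_k+w_{k-1})}{1-\sigma aw_kw_{k-1}}$$
and (2.3), each factor increases the norm at most $C(1+\beta)$ times. Both sides are therefore defined and analytic on the stated ball, and it suffices to compare them near zero.

Put $a_j(s)=b_j+s(a_j-b_j)$, $0\le s\le1$, and let $f_s=\sum_j\log(\rho_{a_j(s)}/\rho_{b_j})$ with $f_s(1)=0$. Note that $a\partial_a\log\rho_a=\chi_a$. By Lemma 1 and (3.2), the curve $\prod_jT_{a_j(s)}T_{b_j}^{-1}q$ has velocity $Y_{\partial_sf_s}$. By the group law, so has the curve $\Phi_{f_s}q$. Both start at $q$. ∎

Let ${\cal F}_B(t,d)$ be the set of real symbols of width $d$ such that
$$f(\exp s)=t\,(s/\epsilon)^3+O(s^5)\quad(s\to0),\qquad |f|\le B\,(d/\epsilon)^3\ \text{ on }A_d. \tag{3.4}$$
The first condition only prescribes Taylor coefficients. Consider a family of maps $\Phi_f$, with mesh sizes $\epsilon$ and time steps $\tau$. We call it *admissible* if $f\in{\cal F}_{C\tau}(\tau,d)$ with a fixed $C$, and $d/\epsilon\to\infty$ along the family.

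## 4. Local discretizations of arbitrary order

Let
$$P_m(\xi)=\sum_{j=0}^m\frac{(2m-j)!\,m!}{(2m)!\,j!\,(m-j)!}\,\xi^j$$
be the Padé polynomial, for which $P_m(\xi)/P_m(-\xi)=\exp\xi+O(\xi^{2m+1})$. For $m\ge1$ and $h=\tau/(2\epsilon^3)>0$, put
$$F(z)=P_m\big(h\Omega(z)\big)+(2h)^{2m}(-\Lambda_z)^{3m}. \tag{4.1}$$
Let $a_1,\dots,a_{6m}$ be the zeros of $F(1/z)$. Our scheme is
$$S_m=T_{a_{6m}}\cdots T_{a_1}:\ q^{(0)}\mapsto q^{(6m)}.$$
Its equations of motion involve only nearest neighbours:
$$q^{(j-1)}_k=\frac{w^{(j)}_k-a_jw^{(j)}_{k-1}}{1-\sigma a_jw^{(j)}_kw^{(j)}_{k-1}},\qquad q^{(j)}_k=\frac{w^{(j)}_{k-1}-a_jw^{(j)}_k}{1-\sigma a_jw^{(j)}_kw^{(j)}_{k-1}}. \tag{4.2}$$

Functions are transferred to the lattice by
$$(Ju)_k=\int_{|x-k\epsilon|<\epsilon/2}u\,dx,\qquad \|Ju\|\le\sqrt\epsilon\,\|u\|_{L^2}.$$
The number $\epsilon^{-1/2}\|q\|$ is the $L^2$ norm of the step function with values $q_k/\epsilon$. Below, $u(t)$ is the solution of (1.1) with a real initial datum $u_0$.

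**Theorem 1.** *There is $c_m>0$ such that, if*
$$(\epsilon+\tau^{1/3})\,(1+\|u_0\|_{L^2}^2)\le c_m,$$
*then $S_m^nJu_0$ is defined and real for all $n\in\mathbb Z$. The map $S_m$ has a zero-curvature representation with the Ablowitz–Ladik Lax matrix, preserves the integrals $\alpha(b)$, and commutes with the flows of the hierarchy. The maps $S_m$ form an admissible family as $(\epsilon,\tau)\to(0,0)$ in any manner.*

**Theorem 2.** *For every $u_0\in L^2$ and every $T>0$,*
$$\lim_{(\epsilon,\tau)\to(0,0)}\ \sup_{|n|\tau\le T}\ \epsilon^{-1/2}\,\|S_m^nJu_0-Ju(n\tau)\|=0.$$
*The same convergence holds along every admissible family of maps.*

**Theorem 3.** *Let $u_0\in H^{6m+3}$, and let $q(t)$ solve (1.2) with $q(0)=Ju_0$. There are constants $c,C$, depending only on $m$ and $\|u_0\|_{H^{6m+3}}$, such that for $\epsilon,\tau\le c$ and all $n\in\mathbb Z$,*
$$\epsilon^{-1/2}\|S_m^nJu_0-q(n\tau)\|\le C\,|n\tau|\,\tau^{2m}. \tag{4.3}$$
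*If moreover $|n|\tau\le T$ and $\epsilon\le c_T$, then*
$$\epsilon^{-1/2}\|S_m^nJu_0-Ju(n\tau)\|\le C_T\,(\tau^{2m}+\epsilon^2). \tag{4.4}$$

Theorem 2 is proved in Section 5, and Theorem 3 in the Appendix.

**Proof of Theorem 1.** Constants may depend on $m$. Take
$$d=c\min(1,h^{-1/3}),\qquad\text{so that}\qquad d/\epsilon\ge c/(\epsilon+\tau^{1/3}). \tag{4.5}$$

For $|z_0|=1$ put $y=2h|1-z_0|^3$. The last term of (4.1) at $z_0$ equals $y^{2m}$, and $|h\Omega(z_0)|\le y$. The coefficients of $P_m$ are at most $1/(2^jj!)$, and therefore
$$|F(z_0)-1-y^{2m}|\le0.65\,(1+y^{2m}).$$
Now $F-1$ is a sum of powers $(h^{1/3}(1-z))^j$, $3\le j\le6m$, multiplied by fixed Laurent polynomials. Hence $|F'|\le Ch^{1/3}(1+y^{2m})$ on the radial segment of $\overline{A_d}$ through $z_0$. If $c$ in (4.5) is small, then on this segment
$$\big|F(z)/(1+y^{2m})-1\big|\le0.7 .$$

The points $z$ and $1/z$ have the same $y$. So
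$$f(z)=\log F(z)-\log F(1/z),$$
with principal logarithms, is a real symbol of width $d$, and $|f|\le C$. For $h\le1$ we also have $|F-1|\le Ch$. Altogether,
$$|f|\le C\min(h,1)\le C\tau(d/\epsilon)^3. \tag{4.6}$$

Put $\xi=h\Omega$ and $\eta=(2h)^2(-\Lambda_z)^3$. For small $\xi,\eta$, the function $\log(P_m(\xi)+\eta^m)-\log(P_m(-\xi)+\eta^m)$ is odd in $\xi$. Thus it equals $\xi+O(|\xi|^{2m+1}+|\xi||\eta|^m)$. Using this where $h|1-z|^3$ is small, and (4.6) elsewhere, we find
$$|f(z)-h\Omega(z)|\le C\,(h|1-z|^3)^{2m+1}\quad\text{on }A_d. \tag{4.7}$$
Since $\Omega(\exp s)=2s^3+O(s^5)$, the maps $\Phi_f$ form an admissible family.

It remains to show that $S_m=\Phi_f$. Factoring $F$ gives $F(z)/F(1/z)=\prod_j\rho_{a_j}(z)$. As ${\rm Re}\,F>0$ on $\overline{A_d}$, exactly $3m$ of the $a_j$ lie on each side of this annulus. For the outer ones write $\rho_{a_j}=1/\rho_{1/a_j}$.

Let $|a|<1$ be a zero of $F(z)$ or of $F(1/z)$, and let $y=2h|1-a|^3$. Then $|a^2h\Omega(a)|\le y$. Multiplying the equation for $a$ by $a^{3m}$ gives $y^{2m}\le1.65\max(1,y^m)$, so $y\le2$. Hence $|1-a|\le\min(2,h^{-1/3})\le Cd$, and Lemma 3 applies. By (3.3) it applies to every iterate. The statements on integrability follow from Lemma 1. ∎

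**Remark 1.** The last term in (4.1) does not affect the order, but it is what frees our estimates from a Courant condition. Without it, $F$ would have zeros within $O(1/h)$ of $z=-1$ for large $h$.

**Remark 2.** The first equation in (4.2) is solved by one sweep of Möbius transformations, from left to right if $|a_j|<1$ and in the opposite direction otherwise. On the circle the starting value is a root of a quadratic equation. A time step thus needs $O(mN)$ operations and no Newton iteration. The intermediate fields may be complex.

## 5. Convergence for square integrable data

With $r=1-d$, we measure the high frequencies of a sequence by
$$[q]_d^2=\|q\|^2-d^2\|(z-r)^{-1}q\|^2=\frac12\sum_{j\in\mathbb Z}\frac{1-r}{1+r}\,r^{|j|}\,\|z^jq-q\|^2. \tag{5.1}$$
Both expressions are the quadratic form of the multiplier $|1-z|^2/(d^2/r+|1-z|^2)$, which decreases in $d$. Put
$$\delta_\kappa(q)=\epsilon^{-1/2}[q]_{\kappa\epsilon}+\kappa^{-1/2}.$$
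In the two lemmas below, $q$ is real with $\|q\|^2\le M\epsilon$, and $\kappa_0=\kappa_0(M)\ge1$ is sufficiently large. Constants depend on $M$ and $B$ only.

**Lemma 4.** *If $\kappa_0\le\kappa\le1/(2\epsilon)$, then $\delta_\kappa(q')\le C\delta_\kappa(q)$ for all $q'$ in the orbit of $q$.*

**Lemma 5.** *Let $\kappa\ge8\kappa_0$ and $\kappa_0\le\kappa_1\le1/(2\epsilon)$. Let $f_i\in{\cal F}_B(t,d_i)$, $i=1,2$, with the same $t$ and with $d_i\ge\kappa\epsilon$. Then*
$$\epsilon^{-1/2}\|\Phi_{f_1}q-\Phi_{f_2}q\|\le C\big(\delta_{\kappa_1}(q)+\kappa_1^3\,\delta_\kappa(q)\big). \tag{5.2}$$

**Proof of Lemma 4.** Let $d=\kappa\epsilon$. By (2.2) and (2.3),
$$\alpha(r)=\langle q,r(z-r)^{-1}q\rangle+O(\|q\|^4/d^2),\qquad H=\|q\|^2+O(\|q\|^4).$$
On the unit circle, $1+2\,{\rm Re}\,\frac r{z-r}=\frac{1-r^2}{|z-r|^2}$. Hence
$$[q]_d^2=H-\frac d{1+r}\,\big(H+2\alpha(r)\big)+O(\|q\|^4/d).$$
The main term is conserved, and the remainder is $O(\epsilon/\kappa)$ on the orbit. ∎

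**Proof of Lemma 5.** The curve $q^s=\Phi_{f_2+s(f_1-f_2)}q$, $0\le s\le1$, joins the two points. It lies in the orbit and has velocity $Y_{f_1}-Y_{f_2}$. Put $\delta=\delta_\kappa(q)$ and $b=1-\kappa_0\epsilon$. We first show that $G(b)$ changes little along this curve in the weak norm
$$\|\varphi\|_-=\epsilon\,\|(z-b)^{-1}\varphi\|.$$
Up to (5.6), the letter $q$ denotes an arbitrary point of the curve.

*Bounds at $b$.* We have
$$\|\varphi\|_-\le\|\varphi\|,\qquad \|\varphi\|_-\le C\sqrt\epsilon\,\|\varphi\|_1,\qquad \|\nabla\varphi\|_-\le C\epsilon\|\varphi\|.$$
By (2.2) and (2.3), $\|\nabla w(b^{\pm1})\|\le C\sqrt\epsilon$. With $\mu=(1-\sigma q^2)\gamma(b)$, it follows from this, (2.3) and (2.8) that
$$\|X_b\|_\infty+\|\mu\|_\infty\le C,\qquad \|X_b\|\le C\epsilon^{-1/2},\qquad \|\nabla\mu\|\le C\sqrt\epsilon.$$
The identity $\mu\nabla\psi=\nabla(\mu\psi)-(\nabla\mu)z^{-1}\psi$, with $\psi=(z+1)\varphi$, then gives
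$$\|\mu\,(z-z^{-1})\varphi\|_-\le C\epsilon\|\varphi\|. \tag{5.3}$$

*Bounds on the contour.* Let $(f,d)$ be either $(f_i,d_i)$, and let $|a|=1-d$. For $|z|=1$,
$$\Big|\frac z{z-a^{\pm1}}-\frac1{1-a^{\pm1}}\Big|\le\frac Cd\min\Big(1,\frac{|1-z|}d\Big).$$
So (2.2), (2.3) and Lemma 4 imply
$$\Big\|w(a^{\pm1})-\frac q{1-a^{\pm1}}\Big\|\le\frac Cd\Big([q]_d+\frac{\|q\|^3}d\Big)\le\frac{C\sqrt\epsilon\,\delta}d.$$
Insert this into the definitions of $\gamma$ and $G$, and bound the terms of higher degree by (2.3). Since $(1-a)(1-a^{-1})=-\Lambda_a$ and $|a-a^{-1}|\ge d$, we obtain
$$\Big\|\gamma(a)-1+\frac{2\sigma q^2}{\Lambda_a}\Big\|_1\le\frac{C\epsilon\delta}{d^2},\qquad \Big\|G(a)+\frac q{\Lambda_a}\Big\|\le\frac{C\sqrt\epsilon\,\delta}{d^2}.$$
By (2.8) and (5.3), the numerator in (2.10) is therefore
$$\gamma(a)X_b-\gamma(b)X_a=X_b+\frac{\Gamma}{\Lambda_a}+R_a,\qquad \|R_a\|_-\le\frac{C\epsilon^{3/2}\delta}{d^2}. \tag{5.4}$$
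Here $\Gamma=\mu(z-z^{-1})q-2\sigma q^2X_b$ does not depend on $a$ or $f$, and $\|\Gamma\|_-\le C\epsilon^{3/2}$.

*Integration.* To differentiate $G(b)$ along $Y_f$, we integrate (2.10) as in (3.1). Because $|\Lambda_b-\Lambda_a|\ge|b-a|^2$ and $b-|a|\ge d/2$, we have
$$\oint\frac{|da|}{|\Lambda_b-\Lambda_a|}\le\frac Cd.$$
By (3.4), the term $R_a$ contributes at most $C\epsilon^{-3/2}\delta$ in the weak norm.

The other two terms of (5.4) are invariant under $a\mapsto1/a$, so their integral is computed by residues in $A_d$. There is no pole at $a=1$, where $f$ vanishes to third order. The poles $b^{\pm1}$ give
$$\frac{f(b)}{b-b^{-1}}\Big(X_b+\frac\Gamma{\Lambda_b}\Big). \tag{5.5}$$
The factor multiplying $f(b)$ is the same for $f_1$ and $f_2$, and has weak norm at most $C\epsilon^{-3/2}$. By (3.4) and Cauchy's estimates on the disc $|s|\le d_i$,
$$|f_i(b)-t\,(\epsilon^{-1}\log b)^3|\le C(d_i/\epsilon)^3(\epsilon/d_i)^5\le C\kappa^{-2}.$$
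Thus $|f_1(b)-f_2(b)|\le C\delta$. Integrating along the curve, we find
$$\|G(b;q^1)-G(b;q^0)\|_-\le C\epsilon^{-3/2}\delta. \tag{5.6}$$

*Return to $q$.* By (2.3) and (2.9), $\|Q_b(p)-p\|\le C_0\|p\|^3/(\kappa_0\epsilon)$ on the complex ball $\|p\|^2\le c\kappa_0\epsilon$, with an absolute constant $C_0$. If $\kappa_0$ is large, Cauchy's estimate shows that $Q_b-{\rm id}$ has Lipschitz constant at most $1/2$ on $\|p\|^2\le4M\epsilon$. Hence
$$\|q^1-q^0\|\le2\|\varphi\|,\qquad \varphi=Q_b(q^1)-Q_b(q^0).$$
Since $Q_b$ commutes with shifts, (5.1) also gives $[Q_b(p)]_d\le\frac32[p]_d$.

The part of $\varphi$ with frequencies $|1-z|>\kappa_1\epsilon$ has norm at most $C[\varphi]_{\kappa_1\epsilon}$. By Lemma 4, this is at most $C\sqrt\epsilon\,\delta_{\kappa_1}(q)$. On the remaining frequencies,
$$|\Lambda_z-\Lambda_b|\,|z-b|/\epsilon\le C\kappa_1^3\epsilon^2.$$
By (2.9) and (5.6), that part of $\varphi$ has norm at most $C\kappa_1^3\sqrt\epsilon\,\delta$. ∎

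**Proof of Theorem 2.** By Theorem 1 it suffices to treat an admissible family $\Phi_f$. Let $t=n\tau$, $|t|\le T$. With $B=CT$, we have
$$nf\in{\cal F}_B(t,d),\qquad g_\infty:=t\Omega/(2\epsilon^3)\in{\cal F}_B(t,1/2).$$

We compare both maps with a third, whose Lipschitz constant does not depend on $\epsilon$. For $\kappa\epsilon\le1/6$, let $b_1=1-2\kappa\epsilon$, $b_2=1-3\kappa\epsilon$, and
$$g_\kappa=\frac{t\,\Omega}{2\epsilon^3}\cdot\frac{\Lambda_{b_1}\Lambda_{b_2}}{(\Lambda_z-\Lambda_{b_1})(\Lambda_z-\Lambda_{b_2})}=\beta_1\chi_{b_1}+\beta_2\chi_{b_2}.$$
Partial fractions give $|\beta_i|\le CT\kappa^4\epsilon$. Since
$$\chi_a(z)=\frac z{z-a}+\frac z{z-a^{-1}}-1,$$
we have $|\chi_{b_i}|\le C/(\kappa\epsilon)$ on $A_{\kappa\epsilon}$. So $g_\kappa\in{\cal F}_B(t,\kappa\epsilon)$, with $B$ independent of $\kappa$. By (2.3), (2.8) and Cauchy's estimate, $X_{b_i}$ has Lipschitz constant $C/(\kappa\epsilon)$. By (3.2) and Gronwall's inequality, $\Phi_{g_\kappa}$ has Lipschitz constant $\exp(CT\kappa^3)$.

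Choose a sequence of real Schwartz functions converging to $u_0$ in $L^2$. Together with $u_0$ it forms a compact set ${\cal K}$. By (5.1) and Plancherel's theorem,
$$\epsilon^{-1/2}[Jv]_{\kappa\epsilon}\le\big\|\min(1,|\xi|/\kappa)\,\hat v(\xi)\big\|_{L^2}.$$
Hence $\delta_\kappa(Jv)\to0$ as $\kappa\to\infty$, uniformly in $\epsilon$ and in $v\in{\cal K}$. Given $\eta>0$, fix first $\kappa_1$ and then $\kappa$ so that the right side of (5.2) is at most $\eta$ on $J{\cal K}$. Eventually $d\ge\kappa\epsilon$ along the family.

Let $v_0\in{\cal K}$ be a Schwartz function, and let $v(t)$ be the corresponding solution of (1.1). Consider the chain
$$\Phi_{nf}Ju_0,\quad \Phi_{g_\kappa}Ju_0,\quad \Phi_{g_\kappa}Jv_0,\quad \Phi_{g_\infty}Jv_0,\quad Jv(t),\quad Ju(t).$$
In the norm $\epsilon^{-1/2}\|\cdot\|$, the consecutive distances are at most
$$\eta,\qquad \exp(CT\kappa^3)\|u_0-v_0\|_{L^2},\qquad \eta,\qquad C(T,v_0)\,\epsilon^2,\qquad \sup_{|t|\le T}\|u(t)-v(t)\|_{L^2}.$$
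The fourth bound is the elementary Lemma 6 of the Appendix. Pass to the limit along the family. Then let $v_0\to u_0$, using the continuity theorem quoted in Section 1. Finally let $\eta\to0$. ∎

## 6. Relation to the schemes of Taha–Ablowitz and Suris

A one-field Taha–Ablowitz scheme has a representation of the form (2.5). It is specified by the common limit of its matrices $V_k$ as $k\to\pm\infty$ [3, Section 3]. With $z=\lambda^2$, this limit is ${\rm diag}(A(z),A(1/z))$, where
$$A(z)=1+h\sum_{|j|\le2}\alpha_jz^j.$$
We assume that the $\alpha_j$ are real, and that for a fixed $B$
$$A(z)-A(1/z)=h\Omega(z),\qquad \sum_j|\alpha_j|\le B,\qquad 0<h\le\frac1{2B}. \tag{6.1}$$

**Theorem 4.** *Under (6.1), the scheme coincides for small summable data with a product of four maps $T_a$. Its continuation by this product converges in the sense of Theorem 2 as $\epsilon\to0$, for every $u_0\in L^2$, with the time step*
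$$\tau=2\epsilon^3h/A(1).$$

**Proof.** Take $d=1/10$. Then $|A-1|<2/3$ on $\overline{A_d}$, so $f=\log A(z)-\log A(1/z)$ is a real symbol with $|f|\le Ch$. By (6.1) and oddness, $f(\exp s)=2hs^3/A(1)+O(s^5)$. Hence the maps $\Phi_f$ form an admissible family.

The winding number of $A$ is zero. Therefore $A={\rm const}\cdot\prod_{j=1}^2(1-a_jz)(1-b_j/z)$ with $|a_j|,|b_j|<1-d$, and $\exp f=\prod_j\rho_{a_j}/\rho_{b_j}$. By Lemma 3, $\Phi_f$ is a product of four elementary maps.

To identify this product with the scheme, consider for $q\in\ell^1$ and $|z|=1$ the scattering matrix
$$\Sigma(z)=\lim_{n\to\infty}D_z^{-n}L_n\cdots L_{1-n}D_z^{-n}.$$
Its entry $\Sigma_{12}$ is an analytic function of $q$ with values in the Wiener algebra, and its linear part is $\sum_kq_kz^{-k}$. By the inverse function theorem, $\Sigma_{12}$ determines a small $q$. By their zero-curvature representations, both maps multiply $\Sigma_{12}$ by $A(z)/A(1/z)$. ∎

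Put $A_h=1+h(z^2-2z)$. The maps in Theorems 3, 4, 5 of [3], with $c=2$, correspond to
$$A_h(z),\qquad A_{-h}(1/z),\qquad A_{h/2}(z)A_{-h/2}(1/z).$$
They satisfy (6.1) with $B=4$ when $0<h\le1/8$. Their local equations define an analytic branch through $q=0$ on a fixed ball of $\ell^2$. In the periodic case, the Taylor coefficients of this branch are the periodizations of those on $\mathbb Z$, and the same is true for $T_a$. So the identification in Theorem 4 holds on a fixed ball for both boundary conditions.

**Corollary.** *For $0<h\le1/8$, the three mKdV schemes of [3] converge for all $L^2$ data. Their time steps are, respectively,*
$$\frac{2\epsilon^3h}{1-h},\qquad\frac{2\epsilon^3h}{1+h},\qquad\frac{2\epsilon^3h}{1-h^2/4}.$$

In particular, if $h$ is kept fixed and one step is counted as the time $2\epsilon^3h$, then these schemes converge to the solution of (1.1) at a rescaled time.

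## 7. Conclusion

We have shown that local integrable discretizations of mKdV can have any even order in time, at a cost linear in the order, and can converge without a Courant condition for all $L^2$ data. Integrability replaces the usual stability analysis. The scheme commutes with the lattice flow, so its error is itself a flow of the hierarchy and is controlled by the conservation laws.

The order in space remains two, as in (1.2), and for general $L^2$ data we obtain no rate. The argument uses the real reduction, and we make no claim about the complex equation. The practical efficiency of the schemes has not been tested.

## 8. Appendix: smooth solutions

**Lemma 6.** *If $u_0\in H^9$ and $q(t)$ solves (1.2) with $q(0)=Ju_0$, then $\|q(t)-Ju(t)\|\le C_T\,\epsilon^{5/2}$ for $|t|\le T$ and small $\epsilon$.*

**Proof.** By the classical theory, $u$ is bounded in $H^9$ for $|t|\le T$. Put $p=Ju(t)$. All differences in $K$ are centered, so Taylor's formula gives
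$$\|\dot p-K(p)/(2\epsilon^3)\|\le C\epsilon^{5/2}.$$
Also $\|p\|_\infty\le C\epsilon$ and $\|\nabla p\|_\infty\le C\epsilon^2$.

Write $K(q)_k=(\Omega q)_k+{\cal N}(q_{k-2},\dots,q_{k+2})$. The polynomial ${\cal N}$ has terms of degrees 3 and 5, and changes sign when the order of its arguments is reversed. Hence $\partial_j{\cal N}+\partial_{-j}{\cal N}=0$ on constant sequences.

For $\theta=q-p$, the difference of the nonlinear terms is $\sum_{|j|\le2}c_{j,k}\theta_{k+j}$, where $c_{j,k}$ is the mean of $\partial_j{\cal N}$ on the segment from $p$ to $q$. As long as $\|\theta\|\le\epsilon^2$, we have
$$c_{j,k}=\partial_j{\cal N}(p_k,\dots,p_k)+O(\epsilon^3),\qquad\text{so}\qquad c_{j,k}+c_{-j,k+j}=O(\epsilon^3).$$
Since $\Omega$ is antisymmetric, it follows that
$$\frac d{dt}\|\theta\|^2\le C\|\theta\|^2+C\epsilon^{5/2}\|\theta\|,$$
and likewise backwards in time. Gronwall's inequality gives $\|\theta\|\le C_T\epsilon^{5/2}$. For small $\epsilon$ this keeps the assumption $\|\theta\|\le\epsilon^2$ in force. ∎

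From now on $\nu=6m+3$, and
$$|q|_\nu=1+\epsilon^{-1/2}\big(\|q\|+\epsilon^{-\nu}\|\nabla^\nu q\|\big).$$
Note that $|Ju_0|_\nu\le1+C\|u_0\|_{H^\nu}$. If $\|q\|^2\le4M\epsilon$, then interpolation and the inequality $\|\varphi\|_\infty^2\le2\|\varphi\|\,\|\nabla\varphi\|+\epsilon\|\varphi\|^2$ give
$$\|\nabla^jq\|\le C\epsilon^{j+1/2}|q|_\nu^{j/\nu}\quad(j\le\nu),\qquad \|\nabla^jq\|_\infty\le C\epsilon^{j+1}|q|_\nu^{(j+1/2)/\nu}\quad(j<\nu). \tag{8.1}$$

**Lemma 7.** *On the orbit of $Ju_0$, the quantity $|q|_\nu$ is bounded in terms of $\|u_0\|_{H^\nu}$, uniformly for small $\epsilon$.*

**Proof.** Consider the conserved quantity
$$E=-\frac1{2\pi i}\oint_{\partial A_{1/2}}(-\Lambda_a)^\nu\,\alpha(a)\,\frac{da}a.$$
Its quadratic part is $\|\nabla^\nu q\|^2$. Only finitely many Taylor coefficients of $\alpha$ at $0$ and $\infty$ enter. So the density of $E$, taken from (2.4), is a fixed even analytic function of finitely many $q_{k+j}$.

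Consider the part of this density of degree $l$, where $4\le l\le2\nu$. In the iteration of (2.2), every resolvent comes with one new factor $q$, and (2.4) contains a further factor $q$. Thus the degree $l$ part of the density of $\alpha(a)$ is a linear combination of multilinear Fourier multipliers
$$\zeta_0\,a^j\prod_{i=1}^{l'}(\zeta_i-a)^{-1},\qquad l'\le l-1,$$
where the $\zeta_i$ are monomials in the frequencies $z_1,\dots,z_l$.

Up to sign and the factor $\zeta_0$, the contour integral of such a term is a divided difference of order $l'-1$ of the Laurent polynomial $a^{j-1}(-\Lambda_a)^\nu$. This is a Laurent polynomial in $z_1,\dots,z_l$ which vanishes to order at least $2\nu+2-l$ at $(1,\dots,1)$. Therefore the degree $l$ part of $E$ is a fixed linear combination of sums
$$\sum_k\prod_{i=1}^l(\nabla^{j_i}q)_{k+k_i},\qquad \sum_ij_i=2\nu+2-l\le2\nu-2.$$

After summation by parts, all $j_i\le\nu-1$. Estimate two factors in $\ell^2$ and the others in $\ell^\infty$. By (8.1), each sum is at most
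$$C\epsilon^{2\nu+1}|q|_\nu^{\,2-(l-2)/(2\nu)}.$$
The Taylor remainder is at most $C\sum_k|q_k|^{2\nu+2}$, and obeys the same bound with $l=2\nu+2$. Hence
$$\epsilon^{-2\nu-1}E=\epsilon^{-2\nu-1}\|\nabla^\nu q\|^2+O\big(|q|_\nu^{2-1/\nu}\big).$$
The conservation of $E$ and (3.3) prove the lemma. ∎

**Lemma 8.** *Let $|q|_\nu\le B$, and let $d/\epsilon$ be sufficiently large in terms of $B$ and $\nu$. There is a rational $\ell^2$-valued function $\Pi(a)$, independent of $d$, whose only possible pole in $\mathbb C\setminus\{0\}$ is at $a=1$ and has order at most $\nu$, such that*
$$\|X_a-\Pi(a)\|\le\frac{C\epsilon^{\nu+1/2}}{d\,|1-a|^\nu},\qquad a\in\partial A_d. \tag{8.2}$$

**Proof.** Equation (2.2) reads $(1-a)w=q-a(\nabla w+\sigma qw\,z^{-1}w)$. Define
$$W(a)=\sum_{j=1}^\nu\frac{W_j}{(1-a)^j},\qquad W_1=q,\qquad W_{j+1}=-a\Big(\nabla W_j+\sigma q\sum_{i+l=j}W_i\,z^{-1}W_l\Big).$$
In each monomial of $W_j$, the number of factors $q$ plus the number of differences equals $j$. By (8.1),
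$$\|W_j\|\le C\epsilon^{j-1/2},\qquad \|W_j\|_\infty\le C\epsilon^j,\qquad \|\nabla W_\nu\|\le C\epsilon^{\nu+1/2}.$$
So $\|W\|_\infty\le C\epsilon/|1-a|\le1/4$, and $W$ satisfies (2.2) with a defect of norm
$$\Delta\le C\epsilon^{\nu+1/2}|1-a|^{-\nu}.$$

Subtract the equations for $w$ and $W$. The resolvent bounds of Section 2 give
$$\sqrt d\,\|w-W\|_\infty+d\,\|w-W\|\le C\big(\|q\|\,\|w-W\|_\infty+\Delta\big).$$
By (2.1) the first term on the right is absorbed, so $\|w-W\|\le C\Delta/d$.

In $X_a=e(a)-q\gamma(a)$ we may therefore replace $w(a^{\pm1})$ by $W(a^{\pm1})$, with an error allowed by (8.2). Expand the result in $W(a^{\pm1})$ up to degree $\nu$, and use $1-a^{-1}=-(1-a)/a$. Let $\Pi$ be the sum of the terms containing $(1-a)^{-j}$ with $j\le\nu$. The other terms and the Taylor remainder have norm at most $C\epsilon^{\nu+1/2}|1-a|^{-\nu-1}$. Since $|1-a|\ge d$, this proves (8.2). ∎

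**Proof of Theorem 3.** Let $f$ and $d$ be as in the proof of Theorem 1, and put $\varphi=f-h\Omega$. By Lemma 7, the estimate (8.2) holds uniformly on the orbit of $Ju_0$. By (4.7), $\varphi$ vanishes to order $\nu$ at $1$, so $\varphi\Pi$ is holomorphic in $A_d$. Hence
$$Y_\varphi=-\frac1{4\pi i}\oint_{\partial A_d}\varphi(a)\,\big(X_a-\Pi(a)\big)\frac{da}a.$$

If $h\le1$, then $d$ is a constant, and (4.7), (8.2) give $\|Y_\varphi\|\le Ch^{2m+1}\epsilon^{\nu+1/2}$.

If $h>1$, we treat $f$ and $h\Omega$ separately. Since $|f|\le C$ and $\oint|1-a|^{-\nu}|da|\le Cd^{1-\nu}$, the contribution of $f$ is at most
$$C\epsilon^{\nu+1/2}d^{-\nu}\le Ch^{2m+1}\epsilon^{\nu+1/2}.$$
For $h\Omega$, move the contour to $\partial A_{1/2}$ and use (8.2) with $d=1/2$. This contribution is at most $Ch\epsilon^{\nu+1/2}$.

In both cases $\|Y_\varphi\|\le C\sqrt\epsilon\,\tau^{2m+1}$ on the whole orbit. The group law gives
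$$S_m^nJu_0=\Phi_{n\varphi}\,q(n\tau),$$
and (4.3) follows by integrating along the flow of $Y_\varphi$. Together with Lemma 6 it yields (4.4). ∎
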